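\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}

\title{Optimality of Fast Commutative Matrix Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosowski multiplies an $l\times 3$ matrix by a $3\times 3$ matrix over a commutative ring with $6l+3$ multiplications, three of which involve only the second matrix. We prove that the number $6l$ of remaining multiplications is optimal for every $l$ and over every field. Hence $6l+3$ is within three of the minimum. More generally, for $n,m\ge 3$ the product of an $l\times n$ matrix and an $n\times m$ matrix needs at least $l(n+m)$ multiplications, even if the second matrix is preprocessed for free. We also prove that $n(lm+l+m-1)/2$ is a lower bound in every format for algorithms with output coefficients of rank one, a class that contains Rosowski's commutative algorithms. Without this restriction we find the exact complexities $\lceil 7n/2\rceil$ and $15$ of the formats $(2,n,2)$ and $(2,3,3)$. Finally, for even $l,m$ and odd $n\ge 9$ we replace the term $l-1$ in Rosowski's bound $(n(lm+l+m-1)+l-1)/2$ by $3$, and by $1$ if $2$ is invertible.
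\end{abstract}

\section{Introduction}
In 1968 Winograd observed that commutativity of the entries nearly halves the number of multiplications in the usual matrix product \cite{winograd68}. His method was refined by Waksman \cite{waksman} and by Rosowski \cite{rosowski}. Let $A$ be an $l\times n$ matrix, let $B$ be an $n\times m$ matrix and put
\[
W=n(lm+l+m-1).
\]
Rosowski computes $AB$ with $W/2$ multiplications if $n$ is even or if $n,m\ge3$ are odd, and with $(W+l-1)/2$ multiplications if $n\ge 3$ is odd and $m\ge4$ is even. His basic case is $n=m=3$. Here each row of $A$ costs six multiplications, and three further products of entries of $B$ serve all rows.

In this paper we first show that six multiplications per row are necessary, however many rows are treated together and whatever is computed from $B$ in advance (Theorem \ref{main}). The best earlier lower bounds that we know for this family in the commutative model have the form $5l+O(1)$. The bound $l(n+m)$ for all $n,m\ge3$ follows (Corollary \ref{general}).

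The proof starts from the fact that the terms which are quadratic in $A$ must cancel. We group the products according to these cancellations. A group with $s$ independent inputs and $t$ independent outputs has at least $s+t-1$ products. We show that an algorithm with fewer than $6l$ products contains a group which attains this bound and which is by itself an algorithm for some number of rows. A classification of the extremal groups rules this out.

Next we turn to the general formula. If the matrix of coefficients with which a product enters $AB$ always has rank one, then $W/2$ multiplications are necessary (Theorem \ref{rankone}). In this class $6l+3$ is therefore exactly optimal. For the formats $(2,n,2)$ and $(2,3,3)$ we remove the restriction (Theorem \ref{small}). Finally we lower the upper bound to $\lceil W/2\rceil$ for even $l,m$ and odd $n\ge9$ if $2$ is invertible, and to one more over an arbitrary commutative ring (Theorem \ref{upper}). We do not decide whether $21$ is optimal for $3\times3$ matrices among all algorithms.

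\subsection{Related Work}
Wood searched for commutative algorithms with flip graphs and found no improvement of Rosowski's bounds, apart from exchanging $l$ and $m$ by transposition \cite{wood}. For large formats recursive algorithms are faster. Smirnov's bilinear algorithm with $40$ multiplications \cite{smirnov} already beats $W/2=42$ in the format $(3,6,3)$, so Theorem \ref{rankone} does not extend to all algorithms.

The classical lower bounds in the commutative model use substitution, see \cite{bcs}. This gives $l(n+m-1)$ directly. Bl\"aser's bound \cite{blaser} gives $4l+6$ for $n=m=3$ and $l\ge3$, which agrees with ours at $l=3$. Ja'Ja' proved the lower bound $\lceil 27n/8\rceil$ for the format $(2,n,2)$ \cite{jaja}. Lower bounds for a single matrix-vector product with preprocessing go back to Winograd \cite{winograd70}.

More is known for bilinear algorithms, which do not use commutativity. Shitov recently proved that the rank of the format $(2,2,n)$ is $\lceil 7n/2\rceil$ over every field \cite{shitov}. Yang \cite{yang} and Tsyganov et al.\ \cite{tsyganov} extended his method to other formats with one side equal to $2$. Lemma \ref{commutator} below is a form of Shitov's argument as presented in \cite{yang}, and is related to Strassen's commutator bound \cite{strassen83}. Such bounds do not carry over to commutative algorithms in general: the format $(2,2,n)$ needs only $3n+1$ commutative multiplications.

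Mirandola and Z\'emor proved analogues of the theorems of Kneser and Vosper for products of two linear codes \cite{mz}. Lemmas \ref{ear} and \ref{nonbinary} are statements of this kind in which the two factors of a product may share variables. The matroid theorems that we use are due to Tutte, to Seymour \cite{seymour} and to Bixby and Cunningham \cite{bc}.

\section{Lower Bounds over a Commutative Ring}
We consider division-free straight-line programs that compute the entries of $AB$ as polynomials over a field $F$. Additions and multiplications by constants are free. Let $L(l,n,m)$ be the minimal number of multiplications. Let $P(l,n,m)\le L(l,n,m)$ be the minimum when all polynomials in the entries of $B$ are free. Taking the parts of degree two of all intermediate results, as in \cite{bcs}, turns a program with $r$ counted multiplications into an identity
\begin{equation}\label{scheme}
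AB=\sum_{\rho=1}^r f_\rho(A,B)\,g_\rho(A,B)\,w_\rho+G(B).
\end{equation}
Here $f_\rho,g_\rho$ are linear forms, $w_\rho\in F^{l\times m}$, and $G$ is a matrix of quadratic forms. We call \eqref{scheme} a \emph{scheme} and the $w_\rho$ its \emph{output coefficients}. Without preprocessing we have $G=0$, and then the scheme is \emph{exact}.

Throughout this Section $F$ is algebraically closed, of any characteristic. This is no loss. A scheme over any nonzero commutative ring can be reduced modulo a maximal ideal and then read over the algebraic closure.

Write $f(a)=f(a,0)$, $f(B)=f(0,B)$ and $w_\rho(z)=\tr(z^Tw_\rho)$. The identity \eqref{scheme} holds for some $G$ if and only if for all $a,B,z$
\begin{align}
\sum_\rho w_\rho(z)f_\rho(a)g_\rho(a)&=0,\label{cancel}\\
\sum_\rho w_\rho(z)\bigl(f_\rho(a)g_\rho(B)+g_\rho(a)f_\rho(B)\bigr)&=\tr(z^TaB).\label{mixed}
\end{align}
We need the following form of the substitution method.

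\begin{lemma}\label{subst}
Suppose that \eqref{scheme} holds with all $w_\rho\neq0$, where $f_\rho,g_\rho$ may also depend on extra variables. Let $d$ be the dimension of the span of all $f_\rho,g_\rho$ after setting $B=0$. Then $P(l,n,m)\le r-(d-ln)$.
\end{lemma}
\begin{proof}
We use induction on $r$. If $d\le ln$, set the extra variables to zero. Otherwise some form, say $f_1$, takes the value $1$ on a vector $v$ with $A=B=0$. The substitution $x\mapsto x-f_1(x)v$ preserves $A$ and $B$ and removes the first product.

Now set $B=0$ and consider the forms before the substitution. Since $w_1\ne0$, the product $f_1g_1$ is a linear combination of the other products. Hence $g_1$ is zero or lies in the span of their factors. The substitution annihilates only the multiples of $f_1$, so afterwards these factors span a space of dimension $d-1$.
\end{proof}

\subsection{Products of Linear Forms}
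A \emph{system} is a finite nonempty family of nonzero quadratic forms $q_\rho=f_\rho g_\rho$, $\rho\in N$, on a vector space $V$, whose linear factors span $V^*$. For $S\subseteq N$ let $Q(S)$ be the span of the $q_\rho$ with $\rho\in S$, and let $d(S)$ be the dimension of the span of their factors. Put
\[
\rk S=\dim Q(S),\qquad \delta(S)=d(S)-\rk S.
\]
The linear dependencies among the $q_\rho$ define a matroid $\M$. We use the terminology of \cite{oxley} and apply it to the system as well. Thus the system is \emph{connected} if $Q(S)\cap Q(N\setminus S)\ne0$ for all nonempty $S\ne N$. It is \emph{$3$-connected} if in addition this intersection has dimension at least $2$ whenever both sets have at least two elements. A $3$-connected matroid with at least four elements has no parallel elements, and stays connected when one element is deleted or contracted. We call a system \emph{tight} if it is connected and $\delta(N)=1$.

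\begin{lemma}\label{ear}
In a connected system $\delta(N)\le\delta(S)$ for every nonempty $S$. In particular $\delta(N)\le1$. In a tight system the following holds:
\begin{itemize}
\item $\delta(S)\ge1$ for every nonempty $S$, with equality if $S$ is connected. In particular $f_\rho$ and $g_\rho$ are linearly independent.
\item If $S\neq N$ is nonempty and connected, then $Q(S)\cap Q(N\setminus S)$ contains a nonzero product of two linear forms.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\emptyset\ne S\ne N$. Choose a minimal $C\subseteq N\setminus S$ with $Q(C)\cap Q(S)\neq0$. Then $C$ is independent, and the intersection is spanned by a form $q=\sum_{\rho\in C}c_\rho q_\rho$ with all $c_\rho\ne0$. Hence $\rk(S\cup C)=\rk S+|C|-1$.

Equip $F^{2|C|}$ with the nondegenerate quadratic form $\sum c_\rho x_\rho y_\rho$. The form $q$ is its pullback under $v\mapsto(f_\rho(v),g_\rho(v))_{\rho\in C}$. Let $I$ be the image under this map of the common kernel of the factors in $S$, so that $\dim I=d(S\cup C)-d(S)$. Since $q\in Q(S)$, the quadratic form vanishes on $I$ and the image of $V$ lies in $I^\perp$. Thus $q$ factors through $I^\perp/I$, which has dimension $2|C|-2\dim I$. As $q\ne0$, we get $\dim I\le|C|-1$, that is, $\delta(S\cup C)\le\delta(S)$. Repeating this step gives $\delta(N)\le\delta(S)$, and a one-element set gives $\delta(N)\le1$.

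The first item follows by applying these inequalities to $N$ and to $S$. In the second item $\delta(S\cup C)=\delta(S)=1$. Hence $I^\perp/I$ is a plane and $q$ is a product of two linear forms.
\end{proof}

\begin{lemma}\label{contract}
Consider a tight $3$-connected system with $|N|\ge4$. Let $y$ be a linear factor of $q_e$ that does not divide every $q_\rho$. Then the only elements of $Q(N)$ divisible by $y$ are the scalar multiples of $q_e$. The restrictions of the $q_\rho$, $\rho\ne e$, to $\ker y$ form a tight system with matroid $\M/e$.
\end{lemma}
\begin{proof}
Let $K=Q(N)\cap yV^*$. Let $C$ be a connected component of the family of nonzero restrictions to $\ker y$, and put $p=\dim(Q(C)\cap K)$. Lemma \ref{ear} for this component gives $d(C)-1\le\rk C-p+1$. Since $\delta(C)\ge1$, we have $p\le1$.

On the other hand $0\ne Q(C)\cap Q(N\setminus C)\subseteq K$. So this intersection is a line, and $|C|\ge2$ because no $q_\rho$ with $\rho\in C$ lies in $K$. By $3$-connectivity $C=N\setminus\{e\}$. Then $Q(C)=Q(N)$ and $\dim K=1$. The restriction lowers both $d$ and $\rk$ by one, which proves the last claim.
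\end{proof}

We now classify the tight $3$-connected systems. A cocircuit $C$ is called non-separating if $\M\setminus C$ is connected. We use two facts about a $3$-connected matroid $\M$ with at least four elements.
\begin{itemize}
\item[(M1)] If $\M$ is binary, then every element lies in at least two non-separating cocircuits, and the non-separating cocircuits span the cocircuit space \cite{bc}.
\item[(M2)] If $\M$ is not binary and is not $U_{2,4}$, then for some $e$ either $\M\setminus e$ or the simplification of $\M/e$ is $3$-connected and not binary.
\end{itemize}
To obtain (M2), recall Tutte's theorem that a matroid is non-binary if and only if it has the smallest whirl $U_{2,4}$ as a minor. Take a largest whirl minor of $\M$. If it is a proper minor, Seymour's splitter theorem gives a $3$-connected single-element deletion or contraction that still has this minor, see \cite{seymour} or \cite[Chapter 12]{oxley}. If $\M$ is itself a whirl, contracting a rim element and simplifying gives the next smaller whirl.

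\begin{lemma}\label{binary}
For a tight $3$-connected binary system with $|N|\ge4$ one of the following holds:
\begin{itemize}
\item[(a)] All planes $\langle f_\rho,g_\rho\rangle$ contain a common nonzero form.
\item[(b)] In suitable coordinates on $V$ each of these planes is spanned by two coordinate functions.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be a non-separating cocircuit. Its complement is connected and has rank $\rk N-1$. By Lemma \ref{ear} the factors in the complement have a common zero $v_C\neq0$. For $v\in V$ the vector
\[
\bigl(f_\rho(v_C)g_\rho(v)+g_\rho(v_C)f_\rho(v)\bigr)_{\rho\in N}
\]
is supported in $C$ and is orthogonal to every linear relation among the $q_\rho$. The vectors with these two properties are the multiples of one vector $k_C$ with support $C$. So the displayed vector equals $\ell_C(v)k_C$ for a linear form $\ell_C$, which is nonzero because $v_C\ne0$. For $\rho\in C$ it follows that $(f_\rho(v_C),g_\rho(v_C))\neq0$ and $\ell_C\in\langle f_\rho,g_\rho\rangle$. If $C'$ is another non-separating cocircuit, symmetry gives $\ell_C(v_{C'})k_C=\ell_{C'}(v_C)k_{C'}$. The supports differ, so $\ell_{C'}(v_C)=\ell_C(v_{C'})=0$.

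Suppose that $\ell_C(v_C)=0$ for some $C$, and let $\rho\in C\cap C'$. Both $\ell_C$ and $\ell_{C'}$ lie on the line of forms in $\langle f_\rho,g_\rho\rangle$ that vanish at $v_C$. Hence they are proportional, and $\ell_{C'}(v_{C'})=0$ as well. By (M1) and connectivity the non-separating cocircuits cover $N$, and any two are joined by a chain of intersecting ones. This gives (a).

Otherwise $\ell_C(v_C)\ne0$ for all $C$, so the $\ell_C$ are linearly independent. By (M1) each plane contains two of them. Hence they form a basis of $V^*$, and (b) holds.
\end{proof}

We call a system \emph{polynomial of type $(d_1,d_2)$} if $V$ can be identified with the space of pairs $(a_1,a_2)$ of polynomials in one variable with $\deg a_i<d_i$, in such a way that $Q(N)$ is spanned by the coefficients of $a_1a_2$. A tight system whose products have a common factor is polynomial of type $(1,\dim V-1)$, and conversely.

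If $d_1,d_2\ge2$, each $q_\rho$ is given by a Hankel matrix of rank one. Up to scalars, $f_\rho$, $g_\rho$ and $q_\rho$ are then the values of $a_1$, $a_2$ and $a_1a_2$ at one point $t_\rho\in\mathbb{P}^1$. So these three families lie on rational normal curves with the same parameters $t_\rho$.

\begin{lemma}\label{nonbinary}
Every tight $3$-connected system that is not binary is polynomial.
\end{lemma}
\begin{proof}
We use induction on $|N|$. If $\M=U_{2,4}$, then $\dim V=3$, and by Lemma \ref{ear} we may choose coordinates with $q_1=xy$ and $q_2=z(ax+by+cz)$. The half-discriminant of $q_1+\mu q_2$ is $\mu(\mu ab-c)$. It vanishes for the two nonzero values of $\mu$ that correspond to $q_3$ and $q_4$. Hence $ab=c=0$, and there is a common factor.

Otherwise take $e$ from (M2) and put $N'=N\setminus\{e\}$. We have $Q(N')=Q(N)$, and the factors in $N'$ span $V^*$. This settles the case of a deletion. In the case of a contraction we may assume that there is no common factor. By Lemma \ref{contract} and induction the restrictions to $\ker f_e$ and to $\ker g_e$ are polynomial.

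\medskip\noindent
\underline{Step 1}: The variables split into two groups.\\
In a polynomial system each product has one factor in the coefficients of $a_1$ and one in those of $a_2$. Name the factors $f_\rho,g_\rho$, $\rho\in N'$, according to the restriction to $\ker f_e$. The restriction to $\ker g_e$ gives the same order on a set $N_+$ and the opposite order on $N_-=N'\setminus N_+$. Let $\Phi_\pm$ and $\Gamma_\pm$ be the spans of the $f_\rho$ and of the $g_\rho$ in $N_\pm$. Then
\[
(\Phi_++\Phi_-)\cap(\Gamma_++\Gamma_-)\subseteq Ff_e,\qquad
(\Phi_++\Gamma_-)\cap(\Gamma_++\Phi_-)\subseteq Fg_e.
\]
In particular the sums $\Pi_\pm=\Phi_\pm+\Gamma_\pm$ are direct. To an element $\phi_++\gamma_+=\phi_-+\gamma_-$ of $\Pi_+\cap\Pi_-$ assign $(\phi_+-\phi_-,\phi_+-\gamma_-)\in Ff_e\times Fg_e$. This map is injective, so $\dim(\Pi_+\cap\Pi_-)\le2$.

Suppose that $N_+$ and $N_-$ are both nonempty. Since $N'$ is connected, there is a nonzero $q\in Q(N_+)\cap Q(N_-)$. It lies in $\Phi_+\otimes\Gamma_+$ and in $\Phi_-\otimes\Gamma_-$. Its partial derivatives span a subspace of $\Pi_+\cap\Pi_-$ whose dimension is twice its matrix rank. Therefore $q=\phi\gamma$ and $\Pi_+\cap\Pi_-=\langle\phi,\gamma\rangle$. After reversing the names on $N_-$ if necessary, we have $\phi\in\Phi_+\cap\Phi_-$ and $\gamma\in\Gamma_+\cap\Gamma_-$. The spaces $\Phi=\Phi_++\Phi_-$ and $\Gamma=\Gamma_++\Gamma_-$ then satisfy
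\[
\dim\Phi+\dim\Gamma\le\dim\Pi_++\dim\Pi_--2=\dim V.
\]
So $V^*=\Phi\oplus\Gamma$ and $Q(N)\subseteq\Phi\otimes\Gamma$. The same holds trivially if $N_+$ or $N_-$ is empty.

Such a splitting of a connected system is unique up to order. Indeed, given a second splitting $\Phi'\oplus\Gamma'$, every product lies in $(\Phi\cap\Phi')\otimes(\Gamma\cap\Gamma')$ or in $(\Phi\cap\Gamma')\otimes(\Gamma\cap\Phi')$. These spaces involve independent variables, so only one of them occurs.

\medskip\noindent
\underline{Step 2}: The system is polynomial.\\
Let $d_1=\dim\Phi\le d_2=\dim\Gamma$ and $s=d_1+d_2$, with $f_e\in\Phi$ and $g_e\in\Gamma$. There is no common factor, so $d_1\ge2$.

If $d_2=2$, then $Q(N)$ is a hyperplane in $\Phi\otimes\Gamma$, defined by a $2\times2$ matrix. If this matrix had rank one, then $Q(N)$ would contain $f_e\Gamma$ or $\Phi g_e$, contrary to Lemma \ref{contract}. So in suitable bases $Q(N)$ is the space of symmetric matrices, which is the claim.

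Let $d_2\ge3$. By uniqueness of the splitting, the restriction to $\ker g_e$ has type $(d_1,d_2-1)$. Hence for $\rho\in N'$ the $f_\rho$, and the classes $\bar q_\rho$ in $\mathbb{P}(Q(N)/Fq_e)=\mathbb{P}^{s-3}$, lie on rational normal curves with the same parameters $t_\rho$. At least $s$ of these parameters are distinct, because $\M/e$ is non-binary of rank $s-2$.

If $d_1=2$, restriction to $\ker f_e$ identifies $Q(N)/Fq_e$ with $\Gamma$ and $\bar q_\rho$ with a multiple of $g_\rho$. If $d_1\ge3$, this restriction has type $(d_1-1,d_2)$, and it places the $g_\rho$ and the $\bar q_\rho$ on rational normal curves with common parameters $t'_\rho$. A rational normal curve in $\mathbb{P}^{s-3}$ is determined by $s$ of its points, so we may take $t'_\rho=t_\rho$. In both cases $f_\rho$ and $g_\rho$ are multiples of evaluations at the same point. Thus $Q(N)$ lies in the span of the coefficients of $a_1a_2$, and both spaces have dimension $s-1$.
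\end{proof}

\subsection{Block Decompositions}
We begin with the commutator argument of \cite{shitov}. A dot denotes the standard bilinear form on $F^r$.

\begin{lemma}\label{commutator}
Let $X_1\subseteq X$ and $Z_1\subseteq Z$ be subspaces of $F^r$, and let $p$ be the rank of the dot product on $X\times Z$. For $k=2,3$ let $\Delta_k$ be a diagonal matrix, and let $\sigma_k:X_1\to X$ and $\tau_k:Z_1\to Z$ be linear maps with $\Delta_kx-\sigma_kx\in Z^\perp$ and $\Delta_kz-\tau_kz\in X^\perp$. Put $\omega(x,z)=\sigma_2x\cdot\tau_3z-\sigma_3x\cdot\tau_2z$. Then
\[
r\ge\dim X+\dim Z-p+\tfrac12\rk\omega.
\]
\end{lemma}
\begin{proof}
The dot product on $Z^\perp\times X^\perp$ has rank $h=r-\dim X-\dim Z+p$. We have
\[
(\Delta_kx-\sigma_kx)\cdot(\Delta_jz-\tau_jz)=\Delta_kx\cdot\Delta_jz-\sigma_kx\cdot\tau_jz.
\]
Since $\Delta_2$ and $\Delta_3$ commute, $\omega$ is the difference of two forms of rank at most $h$.
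\end{proof}

From now on until the end of Section \ref{sec33} the matrix $B$ has size $3\times3$. Let $E,X,Z$ be finite-dimensional spaces with linear maps $\pi:X\to E^3$ and $\pi':Z\to(E^*)^3$. We call these data, together with the trilinear form
\[
T(x,B,z)=\sum_{k,j=1}^3b_{kj}\langle\pi_kx,\pi'_jz\rangle,
\]
a \emph{restricted product}. If $\pi$ and $\pi'$ are bijective and $\dim E=l$, this is the full product $M_l(a,B,z)=\tr(z^TaB)$. Put
\[
\varepsilon(T)=\rk\pi+\rk\pi'-3\dim E,\qquad
\Theta(T)=\varepsilon(T)+\tfrac12(\dim X+\dim Z).
\]
Then $\varepsilon(M_l)=3l$. Also $\Theta\ge2\varepsilon$, because $\varepsilon\le\min(\rk\pi,\rk\pi')$. We use two operations, each also with $X$ and $Z$ exchanged.
\begin{itemize}
\item[(R1)] Replacing $X$ by a subspace of codimension $c$ lowers $\varepsilon$ by at most $c$.
\item[(R2)] Suppose that $T$ vanishes for all $z$ in a subspace $Z_0$. Let $U'\subseteq E^*$ be spanned by the components of the elements of $\pi'Z_0$. Then $\pi X\subseteq(U'^\perp)^3$. Replacing $E$ by $U'^\perp$ gives a restricted product on $X$ and $Z/Z_0$. This raises $\varepsilon$ by $3\dim U'-\dim(\pi'Z\cap U'^3)$, which is positive unless $U'^3\subseteq\pi'Z$.
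\end{itemize}

\begin{lemma}\label{bilinear}
Let a restricted product be written as $T=\sum_{\rho=1}^ru_\rho(x)\beta_\rho(B)w_\rho(z)$ with linear forms such that all $\beta_\rho\ne0$, the $u_\rho$ span $X^*$ and the $w_\rho$ span $Z^*$. Then $r\ge\Theta(T)+\frac12\dim\ker\pi$.
\end{lemma}
\begin{proof}
There is a matrix of rank one at which no $\beta_\rho$ vanishes. After a change of bases in $F^3$ and a rescaling we may assume that $\beta_\rho(E_{11})=1$ for all $\rho$, where $E_{ij}$ denotes a matrix unit. Embed $X$ and $Z$ in $F^r$ by the $u_\rho$ and the $w_\rho$. Let $\Delta_k$ have the diagonal entries $\beta_\rho(E_{1k}+E_{k1})$. Writing $x_k=\pi_kx$ and $z_k=\pi'_kz$, we have
\[
x\cdot z=\langle x_1,z_1\rangle,\qquad \Delta_kx\cdot z=\langle x_1,z_k\rangle+\langle x_k,z_1\rangle.
\]
Put $U=\pi_1X$, $U'=\pi'_1Z$, $X_1=\pi^{-1}(0\times U\times U)$ and $Z_1=\pi'^{-1}(0\times U'\times U')$. Choose $\sigma_k$ and $\tau_k$ with $\pi_1\sigma_kx=x_k$ and $\pi'_1\tau_kz=z_k$. Lemma \ref{commutator} applies with $\omega=\langle x_2,z_3\rangle-\langle x_3,z_2\rangle$.

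On $U^2\times U'^2$ this form has rank $2p$. The images of $X_1$ and $Z_1$ in these spaces have codimensions at most $\alpha=3\dim E-\rk\pi$ and $\alpha'=3\dim E-\rk\pi'$. Hence $\rk\omega\ge2p-\alpha-\alpha'$ and
\[
r\ge\dim X+\dim Z-\tfrac12(\alpha+\alpha')=\Theta(T)+\tfrac12(\dim\ker\pi+\dim\ker\pi').\qedhere
\]
\end{proof}

A \emph{block decomposition} of $T$ is an identity $T(x,B,z)=\sum_iD_i(\varphi_ix,B,\psi_iz)$, where $\varphi_i:X\to V_i$ and $\psi_i:Z\to Y_i$ are linear and the blocks $D_i$ are arbitrary trilinear forms. It is \emph{faithful} if $\bigcap\ker\varphi_i=0$ and $\bigcap\ker\psi_i=0$. A block is \emph{square of size $s$} if $\dim V_i=\dim Y_i=s\ge1$. It is \emph{full} if it equals some $M_j$, $j\ge1$, in suitable bases of $V_i$ and $Y_i$.

\begin{lemma}\label{blocks}
If a restricted product $T$ has a faithful decomposition into square blocks of sizes $s_i$, none of which is full, then $\sum_i(2s_i-1)\ge\Theta(T)$.
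\end{lemma}
\begin{proof}
We use induction on the number of blocks of size at least $2$, and then on the total number of blocks. Consider a block $D$ of size $s$ with maps $\varphi,\psi$. Let $X_D\subseteq X$ and $Z_D\subseteq Z$ be the common kernels of the maps of all other blocks. Then $\varphi$ is injective on $X_D$, $\psi$ is injective on $Z_D$, and
\begin{equation}\label{orth}
T(\ker\varphi,B,Z_D)=0,\qquad T(X_D,B,\ker\psi)=0.
\end{equation}
If $s=1$ and $D=0$, we drop $D$ and divide out $X_D$ and $Z_D$ by (R2). This lowers $\Theta$ by at most $1$, and induction applies. So assume that all blocks of size $1$ are nonzero.

\medskip\noindent
\underline{Step 1}: Removing a block.\\
Let $s\ge2$. Let $U\subseteq E$ and $U'\subseteq E^*$ be spanned by the components of $\pi X_D$ and of $\pi'Z_D$. Restrict $X$ to $\ker\varphi$ and divide out $Z_D$, using \eqref{orth}. The other blocks decompose the result faithfully. By (R1) and (R2) the value of $\Theta$ drops by at most $\frac32\rk\varphi+\frac12\dim Z_D\le 2s$, and by at least one less than this first bound unless $U'^3\subseteq\pi'Z$. If the drop is at most $2s-1$, induction applies. The same holds with the two sides exchanged. We may therefore assume for every block of size $s\ge2$ that
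\begin{equation}\label{hard}
\rk\varphi=\rk\psi=s,\qquad \dim X_D,\ \dim Z_D\ge s-1,\qquad U^3\subseteq\pi X,\qquad U'^3\subseteq\pi'Z.
\end{equation}

\noindent
\underline{Step 2}: Splitting off rows.\\
Let $j\ge0$ be the rank of the pairing on $U\times U'$. Choose perfectly paired subspaces $H\subseteq U$ and $H'\subseteq U'$ of dimension $j$, and put
\[
\tilde X=\pi^{-1}\bigl((H'^\perp)^3\bigr),\qquad \tilde Z=\pi'^{-1}\bigl((H^\perp)^3\bigr).
\]
By \eqref{hard} both have codimension $3j$. Passing to $\tilde X$, $\tilde Z$ and the dual pair $H'^\perp,H^\perp$ lowers $\varepsilon$ by $3j$ and $\Theta$ by $6j$. By \eqref{orth} we have $\ker\varphi\subseteq\tilde X$ and $\ker\psi\subseteq\tilde Z$. So $\varphi\tilde X$ and $\psi\tilde Z$ have dimension $s'=s-3j$.

Suppose that $s'\ge1$. The images of $X_D\cap\tilde X$ and $Z_D\cap\tilde Z$ have codimension at most one in these two spaces. The block $D$ vanishes on the pair of these images, because there it agrees with $T$, and $U\cap H'^\perp$ is orthogonal to $U'$. In suitable bases the restriction of $D$ is thus an $s'\times s'$ matrix of linear forms in $B$ that is supported in its last row and column. Replace it by these $2s'-1$ entries, taken as blocks of size $1$. The decomposition remains faithful, the sum $\sum(2s_i-1)$ drops by $6j$, and induction applies.

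\medskip\noindent
\underline{Step 3}: The remaining case.\\
Let $D_1,\dots,D_b$ be the blocks of size at least $2$, where $b=0$ is allowed. We now have $s_i=3j_i$, $\ker\varphi_i=\tilde X_i$ and $\ker\psi_i=\tilde Z_i$ for $i\le b$. For $i\ne k$ the inclusion $X_{D_i}\subseteq\ker\varphi_k$ gives $H_i\perp H'_k$. Let $X_0$ and $Z_0$ be the intersections of the $\tilde X_i$ and of the $\tilde Z_i$. Splitting off all the rows $H_i$ gives a restricted product on $X_0$ and $Z_0$ whose value of $\Theta$ is $\Theta(T)-\sum_{i\le b}2s_i$.

The maps $\varphi_i,\psi_i$ identify $V_i,Y_i$ with $H_i^3,H_i'^3$. Since $D_i$ is not full, it differs from the full product on these spaces. So there are $x_i,z_i$ with $\pi x_i\in H_i^3$ and $\pi'z_i\in H_i'^3$ such that $T(x_i,B,z_i)\ne D_i(\varphi_ix_i,B,\psi_iz_i)$ as forms in $B$. Let $T'$ be the sum of the blocks of size $1$. Then $T'(x_i,B,z_i)\ne0$, while
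\[
T'(X_0,B,z_i)=0,\qquad T'(x_i,B,Z_0)=0,\qquad T'(x_k,B,z_i)=0\quad(k\ne i).
\]
It follows that the blocks of size $1$ are faithful on $X_0\oplus\langle x_1,\dots,x_b\rangle$ and $Z_0$. On these spaces $T'$ is the restricted product above, extended by $b$ new vectors in the kernel of $\pi$. The extension raises $\Theta$ by $b/2$, and the kernel contributes a further $b/2$ in Lemma \ref{bilinear}. So there are at least $\Theta(T)-\sum_{i\le b}2s_i+b$ blocks of size $1$, which is the claim.
\end{proof}

\subsection{Product of $l\times3$ and $3\times3$ Matrices}\label{sec33}
\begin{theorem}\label{main}
Over every field and for every $l\ge1$ we have $P(l,3,3)=6l$. In particular
\[
6l\le L(l,3,3)\le6l+3.
\]
\end{theorem}
\begin{proof}
Both upper bounds come from \cite[Algorithm 1 and Theorem 1]{rosowski}. Suppose that there is a scheme with $r<6l$ products, and take $l$ minimal. Let $q_\rho$ be the quadratic form $f_\rho(a)g_\rho(a)$ on $F^{l\times3}$.

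\medskip\noindent
\underline{Step 1}: Reduction to a tight system.\\
We read \eqref{mixed} as a block decomposition of $M_l$. A product with $q_\rho=0$ gives a block of size $1$. Divide the other products into the connected components $N_i$ of their matroid. Let $V_i$ be the quotient of $F^{l\times3}$ by the common kernel of the factors in $N_i$. Let $Y_i\subseteq F^{N_i}$ be the space of linear relations among the $q_\rho$, $\rho\in N_i$. By \eqref{cancel} the vector $\psi_iz=(w_\rho(z))_{\rho\in N_i}$ lies in $Y_i$. So $N_i$ gives the block
\[
D_i(v,B,y)=\sum_{\rho\in N_i}y_\rho\bigl(f_\rho(v)g_\rho(B)+g_\rho(v)f_\rho(B)\bigr).
\]
Put $s_i=\dim V_i$ and $t_i=\dim Y_i$. Lemma \ref{ear} gives $|N_i|=\rk N_i+t_i\ge s_i+t_i-1$. Hence $|N_i|\ge2\min(s_i,t_i)$ unless $N_i$ is tight and $s_i=t_i$.

Remove each component with $|N_i|\ge2\min(s_i,t_i)$ by imposing at most $\min(s_i,t_i)$ linear conditions on $a$ or on $z$. If $c$ conditions are used in total, at least $2c$ products disappear. Then divide out the common kernels of the remaining blocks by (R2). We obtain a faithfully decomposed restricted product with $\Theta\ge2\varepsilon\ge6l-2c$. All its blocks are square, and a block of size $s$ consists of $2s-1$ products.

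Fewer than $6l-2c$ products remain, so by Lemma \ref{blocks} some block equals $M_j$. Its products form a scheme for $j\le l$ rows with $6j-1$ products, and $j=l$ by minimality. We continue with this scheme. Its forms $q_\rho$, $\rho\in N$, are a tight system on $V=F^{l\times3}$ with $|N|=6l-1$, and $z\mapsto(w_\rho(z))_\rho$ identifies $Z=F^{l\times3}$ with the space of all relations.

\medskip\noindent
\underline{Step 2}: The system is $3$-connected.\\
Otherwise there is a partition $N=S_1\cup S_2$ with $|S_i|\ge2$ and $\rk S_1+\rk S_2=\rk N+1=3l$. Let $Z_i\subseteq Z$ consist of the relations supported in $S_i$. Then $\dim Z_1+\dim Z_2=3l-1>0$, so one side, say $S_1$, contains a circuit. Replacing $S_1$ by its connected component that contains this circuit, and $S_2$ by the complement, does not increase the sum of the ranks. Thus we may assume that $S_1$ is connected.

By Lemma \ref{ear} we have $\delta(S_1)=1$, and the line $Q(S_1)\cap Q(S_2)$ is spanned by a product $q$. The system formed by $S_2$ and $q$ is connected, since a component without $q$ would separate $N$. Hence $\delta(S_2)=1$ as well. The common kernels $K_i\subseteq V$ of the factors in $S_i$ therefore satisfy $\dim K_1+\dim K_2=3l-2$.

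Let $U_i\subseteq F^l$ be spanned by the columns of the matrices in $Z_i$, and put $j_i=\dim U_i$. By \eqref{mixed} the columns of the matrices in $K_i$ are orthogonal to $U_i$. So
\[
\dim Z_i\le3j_i,\qquad \dim K_i\le3(l-j_i).
\]
Summing gives $j_1+j_2=l$. After renumbering, $\dim Z_1=3j_1$ and $\dim Z_2=3j_2-1$, so that $j_1<l$. If $j_1=0$, then $K_2=0$, $\rk S_2=3l-1$ and $|S_1|=\rk S_1=1$, which is false. Hence $0<j_1<l$ and $Z_1=U_1^3$.

Let $S$ be the union of the supports of the relations in $Z_1$. Restricting $z$ to $Z_1$ shows that the products in $S$ form a scheme for $j_1$ rows, with extra variables and with nonzero output coefficients. We have $|S|=\rk S+3j_1\le d(S)-1+3j_1$. Lemma \ref{subst} gives $P(j_1,3,3)\le6j_1-1$, contrary to the minimality of $l$.

\medskip
By Lemmas \ref{binary} and \ref{nonbinary} three cases remain. We will use the polarized form of \eqref{cancel},
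\begin{equation}\label{polar}
\sum_\rho\bigl(f_\rho(a)g_\rho(a')+g_\rho(a)f_\rho(a')\bigr)w_\rho=0.
\end{equation}

\noindent
\underline{Case 1}: All planes $\langle f_\rho,g_\rho\rangle\subseteq V^*$ contain a form $y\neq0$.\\
On $X=\ker y$ we have $f_\rho=\lambda_\rho u_\rho$ and $g_\rho=\mu_\rho u_\rho$, with a linear form $u_\rho$ and $(\lambda_\rho,\mu_\rho)\neq0$. Put $h_\rho=\lambda_\rho g_\rho+\mu_\rho f_\rho$, a form in $A$ and $B$. By \eqref{mixed} and \eqref{polar},
\[
M_l(a,B,z)=\sum_\rho u_\rho(a)\,h_\rho(a',B)\,w_\rho(z)\qquad(a\in X,\ a'\in V).
\]
The form $h_1$ is nonzero on $V$. So we can choose $a'$ as a linear function of $B$ such that $h_1(a',B)=0$. At most $6l-2$ nonzero terms remain. Their forms $u_\rho$ and $w_\rho$ span $X^*$ and $Z^*$, because the restriction of $M_l$ vanishes for no fixed nonzero $a\in X$ or $z\in Z$. Lemma \ref{bilinear} requires at least $\Theta=6l-\frac32$ terms, a contradiction.

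\medskip\noindent
\underline{Case 2}: Each plane is spanned by two coordinate functions.\\
Let $a$ be one of the $3l$ basis vectors of $V$, and let $C$ be the set of products that involve the corresponding coordinate. By \eqref{mixed} the span of the $w_\rho$, $\rho\in C$, contains all matrices $aB$. So it has dimension at least $3$. By \eqref{polar} these $w_\rho$ are linearly dependent, and hence $|C|\ge4$. Counting incidences gives $2|N|\ge4\cdot3l$, a contradiction.

\medskip\noindent
\underline{Case 3}: The system is polynomial of type $(d_1,d_2)$ with $d_1,d_2\ge2$.\\
The points $t_\rho$ are distinct, and we may assume that they are finite. After rescaling, $f_\rho(a)=a_1(t_\rho)$ and $g_\rho(a)=a_2(t_\rho)$. By Lagrange interpolation the relations are the vectors $(c_\rho h(t_\rho))_\rho$ with $\deg h<3l$, where $c_\rho=\prod_{\sigma\neq\rho}(t_\rho-t_\sigma)^{-1}$. So $Z$ is identified with the polynomials of degree less than $3l$.

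Multiplication by the variable $t$ is defined on a subspace $V_-\subseteq V$ of codimension $2$ and on a subspace $Z_-\subseteq Z$ of codimension $1$. By \eqref{mixed} we have $M_l(ta,B,z)=M_l(a,B,tz)$ for all $B$. In terms of $l\times3$ matrices this says
\[
(ta)^Tz=a^T(tz)\qquad(a\in V_-,\ z\in Z_-).
\]
Let $U\subseteq F^{2l}$ be spanned by the columns of all matrices $\binom{ta}{a}$, and let $U'$ be spanned by the columns of all $\binom{z}{-tz}$. These spaces are orthogonal, with $3\dim U\ge3l-2$ and $3\dim U'\ge3l-1$. Hence $\dim U'=l$, and the matrices $\binom{z}{-tz}$ form a hyperplane in $U'^3$.

Since $F$ is algebraically closed, there is $(\lambda,\mu)\neq0$ for which the map $U'\to F^l$, $\binom{u}{u'}\mapsto\lambda u+\mu u'$, is singular. Its kernel on $U'^3$ has dimension at least $3$ and meets the hyperplane nontrivially. This gives a nonzero polynomial $z$ with $(\lambda-\mu t)z=0$, which is impossible.
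\end{proof}

\subsection{General Matrix Multiplication}
\begin{corollary}\label{general}
Let $l\ge1$ and $n,m\ge3$. Over every field $L(l,n,m)\ge P(l,n,m)\ge l(n+m)$.
\end{corollary}
\begin{proof}
Take a shortest scheme, with $r$ products. Its output coefficients are nonzero, and at $B=0$ its forms span a space of dimension $ln$. Set all but the first three rows of $B$ to zero. The last $n-3$ columns of $A$ become extra variables, and Lemma \ref{subst} gives $P(l,3,m)\le r-l(n-3)$.

In a scheme for the format $(l,3,m)$ the $w_\rho$ span $F^{l\times m}$. Choose $l(m-3)$ of them that span a complement of the matrices supported in the first three columns. Set the other columns of $B$ to zero and project \eqref{scheme} along this complement. This gives $P(l,3,3)\le P(l,3,m)-l(m-3)$, and Theorem \ref{main} finishes the proof.
\end{proof}

In the algorithms of \cite[Theorems 1--3]{rosowski} every product either contributes to one row of $AB$ or contributes equally to all rows. So all output coefficients have rank one. For such algorithms a flattening argument gives the full formula.

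\begin{theorem}\label{rankone}
Over every field, every exact scheme satisfies $\sum_\rho\rk w_\rho\ge n(lm+l+m-1)/2$. In particular an exact scheme with output coefficients of rank one has at least $n(lm+l+m-1)/2$ products.
\end{theorem}
\begin{proof}
By repeating a product $\rk w_\rho$ times we may assume that $w_\rho=p_\rho q_\rho^T$ with column vectors $p_\rho,q_\rho\ne0$. Equip $F^{2r}$ with the nondegenerate bilinear form $\sum_\rho(x_\rho y'_\rho+y_\rho x'_\rho)$. The map $\iota=(f_\rho,g_\rho)_\rho$ embeds the space of pairs $(A,B)$ in $F^{2r}$. Let $P_i$ and $Q_j$ multiply the $\rho$-th pair of coordinates by $p_{\rho i}$ and by $q_{\rho j}$. Polarizing \eqref{scheme} gives
\[
\langle P_i\,\iota(A,B),\,Q_j\,\iota(A',B')\rangle=(AB'+A'B)_{ij}.
\]
Let $\alpha_{ik}$ and $\beta_{kj}$ be the images of the matrix units of $A$ and of $B$. Write $P\alpha$ for the span of all $P_{i'}\alpha_{ik}$, and define $P\beta$, $Q\alpha$, $Q\beta$ likewise. Then $P\alpha\perp Q\alpha$ and $P\beta\perp Q\beta$, and
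\[
\langle P_i\beta_{kj'},Q_j\alpha_{i'k'}\rangle=\langle P_i\alpha_{i'k},Q_j\beta_{k'j'}\rangle=\delta_{ii'}\delta_{jj'}\delta_{kk'}.
\]
The first array is a permutation matrix. Hence $P\beta$ and $Q\alpha$ have dimension $lnm$ and are perfectly paired, and the sums $P\alpha+P\beta$ and $Q\alpha+Q\beta$ are direct. The second array has rows $(i,i',k)$ and columns $(j,j',k')$, and its rank is $n$. So the pairing of the two sums has rank $lnm+n$.

Some linear combination of the $P_i$ is invertible, which gives $\dim P\alpha\ge ln$. In the same way $\dim Q\beta\ge nm$. Since the form on $F^{2r}$ is nondegenerate,
\[
lnm+n\ge(lnm+ln)+(lnm+nm)-2r.\qedhere
\]
\end{proof}

\begin{theorem}\label{small}
Over every field $L(2,n,2)=\lceil7n/2\rceil$ for all $n\ge1$, and $L(2,3,3)=15$.
\end{theorem}
\begin{proof}
The upper bounds follow from \cite[Theorems 1 and 2]{rosowski}, with four ordinary products for the last inner index if $n$ is odd.

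Consider an exact scheme with $l=2$, $m\in\{2,3\}$ and all $w_\rho\neq0$. Put $z_1=E_{11}$, $z_2=E_{21}+cE_{13}$ and $z_3=E_{12}$, where the term with $c$ is absent for $m=2$. If $m=2$, choose bases such that no $w_\rho$ vanishes at $z_1$, and keep all products.

If $m=n=3$, we may assume by Theorem \ref{rankone} that $w_1$ has rank two. Then the polynomial $w_1(y\xi^T)$ in the vectors $y,\xi$ is irreducible. So there is a matrix of rank one at which $w_1$ vanishes but no $w_\rho$ that is not proportional to $w_1$ does. Choose bases in which this matrix is $z_1$ and the first row of $w_1$ is $(0,0,1)$. For a suitable $c$ the form $w_1$ vanishes at $z_1,z_2,z_3$. Discard the products whose output coefficient is proportional to $w_1$.

In both cases let $r'$ products be kept, scaled so that $w_\rho(z_1)=1$. Their factors have no common zero $(A,B)\ne0$, since the matrices $AB'+A'B$ would then all lie on one line. Let $X,Z\subseteq F^{2r'}$ be the images of the maps $(f_\rho,g_\rho)_\rho$ and $(g_\rho,f_\rho)_\rho$. They have dimension $n(m+2)$, and their dot product $(AB'+A'B)_{11}$ has rank $2n$. Let $\Delta_k$ multiply the $\rho$-th pair by $w_\rho(z_k)$.

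Write $A_i$ for rows and $B_j$ for columns, and define $X_1$ and $Z_1$ by $A_1=0$, $B_1=0$. Let $\sigma_2$ and $\tau_2$ produce a pair with first row $A_2$ and first column $cB_3$. Let $\sigma_3$ and $\tau_3$ produce a pair with first row $0$ and first column $B_2$. Lemma \ref{commutator} applies with $\omega=A_2B'_2-A'_2B_2$, which has rank $2n$. Hence $2r'\ge n(2m+3)$. For $m=2$ this is the claim. For $m=n=3$ it gives $r\ge r'+1\ge15$.
\end{proof}

\section{An Improved Algorithm for Odd $n$}
Let $l,m$ be even and let $n$ be odd. In this case Rosowski's algorithm exceeds the bound of Theorem \ref{rankone} by about half a multiplication per row. For $n\ge9$ we avoid this loss by rewriting two rows of length $9$ as three rows of length $6$.

\begin{theorem}\label{upper}
Let $R$ be a commutative ring, let $l\ge2$ and $m\ge4$ be even and let $n\ge9$ be odd. Then for $A\in R^{l\times n}$ and $B\in R^{n\times m}$ the following holds:
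\begin{itemize}
\item $(n(lm+l+m-1)+3)/2$ multiplications suffice to compute $AB$, without divisions.
\item Suppose that $R$ contains $\lambda$ such that $\lambda$ and $1-\lambda$ are units, for example $\lambda=-1$ if $2$ is a unit. Then $(n(lm+l+m-1)+1)/2$ multiplications suffice, not counting multiplications by fixed constants.
\end{itemize}
\end{theorem}
\begin{proof}
By \cite[Theorem 2]{rosowski} the last $n-9$ inner indices cost $(n-9)(lm+l+m-1)/2$ multiplications. So let $n=9$, and split $B$ into matrices $B_1,B_2,B_3$ of size $3\times m$.

We use the formulas in Case 2 of the proof of \cite[Theorem 3]{rosowski}. They multiply a row $(a_1,a_2,a_3)$ by a $3\times m$ matrix with $3m/2+2$ products that depend on the row and $3m/2-2$ products that do not. Among the former, $a_3(b_{33}-b_{31}-b_{32}-a_1-a_2)$ is used only in the third entry of the result, and $a_3b_{34}$ only in the fourth.

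For $i=1,2,3$ let $q_i,q_i'$ be a basis of the span of the unit row vectors $e_3,e_4\in R^m$. Apply the formulas to $B_i$, written in the basis in which $q_i,q_i'$ replace $e_3,e_4$. The two special products then contribute $x(uq_i+v_iq'_i)$. Here $x$ is the third entry of the row, $u$ is a linear form, and $v_i$ is a linear form in $B$ alone.

Take the rows of $A$ in pairs $(\mathbf a_1,\mathbf a_2,\mathbf a_3)$ and $(\mathbf a'_1,\mathbf a'_2,\mathbf a'_3)$, each cut into three parts of length $3$. The corresponding rows of $AB$ are $C_{12}+C_{31}$ and $C_{23}+C_{31}$, where
\begin{align*}
C_{12}&=(\mathbf a_1-\mathbf a'_1)B_1+\mathbf a_2B_2,\\
C_{23}&=\mathbf a'_2B_2+(\mathbf a'_3-\mathbf a_3)B_3,\\
C_{31}&=\mathbf a_3B_3+\mathbf a'_1B_1.
\end{align*}
Each $C_{ij}$ has $3m+4$ products that depend on $A$. Four of them contribute
\[
H=x(uq_i+v_iq'_i)+x'(u'q_j+v_jq'_j).
\]
We replace these four by three.

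\medskip\noindent
\underline{Case 1}: $R$ is arbitrary.\\
Take $q_1=e_3$, $q_2=e_4$, $q_3=-e_3-e_4$ and $q'_i=q_{i+1}$, with indices modulo $3$. Then $j=i+1$, and $q_1+q_2+q_3=0$ gives
\[
H=x(u-v_i+x')q_i+x'(u'+x)q_{i+1}+\bigl((x+v_j)(x'-v_i)+v_iv_j\bigr)q_{i+2}.
\]
The $k=3$ products $v_1v_2$, $v_2v_3$, $v_3v_1$ are computed once.

\medskip\noindent
\underline{Case 2}: $\lambda$ and $1-\lambda$ are units.\\
Take $q_i=e_3+\lambda_ie_4$ with $(\lambda_1,\lambda_2,\lambda_3)=(0,1,\lambda)$, and $q'_i=e_4$. With $\theta=(\lambda_i-\lambda_j)^{-1}$ we have
\[
H=x(u-\theta x')q_i+x'(u'+\theta x)q_j+\bigl((x+v_j)(x'+v_i)-v_iv_j\bigr)e_4.
\]
In $C_{12}+C_{31}$ and $C_{23}+C_{31}$ the terms $v_iv_j$ combine to $v_1(v_2+v_3)$ and $v_3(v_1+v_2)$. These $k=2$ products are computed once.

\medskip
In both cases the number of multiplications is
\[
\frac{3l}{2}(3m+3)+3\Bigl(\frac{3m}{2}-2\Bigr)+k=\frac{9(lm+l+m-1)+2k-3}{2}.\qedhere
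\]
\end{proof}

The following table compares the counts in some small formats.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(l,n,m)$ & \cite{rosowski} & Theorem \ref{upper}, any ring & Theorem \ref{upper}, $2$ invertible\\
\hline
$(4,9,6)$ & 150 & 150 & \textbf{149}\\
$(6,9,6)$ & 214 & \textbf{213} & \textbf{212}\\
$(6,9,8)$ & 277 & \textbf{276} & \textbf{275}\\
$(8,9,8)$ & 359 & \textbf{357} & \textbf{356}\\
\hline
\end{tabular}
\end{center}

Every product in Theorem \ref{upper} enters the rows of $AB$ with proportional coefficient vectors, so the output coefficients have rank one. Combining Theorems \ref{rankone} and \ref{upper} with \cite[Theorems 2 and 3]{rosowski} and transposition gives the following.

\begin{corollary}\label{classexact}
Let $l,m\ge3$ and $n\ge2$, where $n\notin\{3,5,7\}$ if $l$ and $m$ are both even. Over a field with more than two elements, the minimal number of products in an exact scheme with output coefficients of rank one is $\lceil n(lm+l+m-1)/2\rceil$.
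\end{corollary}

\section{Open Problem}
Theorem \ref{main} determines $P(l,3,3)$ but leaves four possible values for $L(l,3,3)$. It remains open whether
\[
L(l,3,3)=6l+3
\]
for all $l$. This is classical for $l=1$ and holds for $l=2$ by Theorem \ref{small}. By Theorem \ref{rankone} a better algorithm for some $l\ge3$, in particular one with $20$ multiplications for $3\times3$ matrices, would need an output coefficient of rank at least two. We also do not know the minimum in the formats excluded from Corollary \ref{classexact}.

\begin{thebibliography}{99}
\bibitem{bc} R.~E. Bixby and W.~H. Cunningham. Matroids, graphs, and 3-connectivity. In \emph{Graph Theory and Related Topics}, pages 91--103. Academic Press, 1979.
\bibitem{blaser} M.~Bl\"aser. Lower bounds for the multiplicative complexity of matrix multiplication. \emph{Comput. Complexity}, 8:203--226, 1999.
\bibitem{bcs} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
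\bibitem{jaja} J.~Ja'Ja'. On the complexity of bilinear forms with commutativity. \emph{SIAM J. Comput.}, 9:713--728, 1980.
\bibitem{mz} D.~Mirandola and G.~Z\'emor. Critical pairs for the product Singleton bound. arXiv:1501.06419, 2015.
\bibitem{oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.
\bibitem{rosowski} A.~Rosowski. Fast commutative matrix algorithm. arXiv:1904.07683, 2019.
\bibitem{seymour} P.~D. Seymour. Decomposition of regular matroids. \emph{J. Combin. Theory Ser. B}, 28:305--359, 1980.
\bibitem{shitov} Y.~Shitov. Determining the tensor rank of $(2,2,M)$ matrix multiplication with GPT-5.6 Sol. Preprint, doi:10.13140/RG.2.2.29432.61441, 2026.
\bibitem{smirnov} A.~V. Smirnov. The bilinear complexity and practical approximation of matrix multiplication. \emph{Comput. Math. Math. Phys.}, 53:1781--1795, 2013.
\bibitem{strassen83} V.~Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.}, 52/53:645--685, 1983.
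\bibitem{tsyganov} A.~Tsyganov, U.~Parkina, S.~Samsonov, and M.~Rakhuba. A lower bound for $\langle3,2,m\rangle$ matrix multiplication. arXiv:2609.22054, 2026.
\bibitem{waksman} A.~Waksman. On Winograd's algorithm for inner products. \emph{IEEE Trans. Comput.}, C-19:360--361, 1970.
\bibitem{winograd68} S.~Winograd. A new algorithm for inner product. \emph{IEEE Trans. Comput.}, C-17:693--694, 1968.
\bibitem{winograd70} S.~Winograd. On the number of multiplications necessary to compute certain functions. \emph{Comm. Pure Appl. Math.}, 23:165--179, 1970.
\bibitem{wood} I.~Wood. Exploring commutative matrix multiplication schemes via flip graphs. arXiv:2506.22113, 2025.
\bibitem{yang} J.~Yang. New lower bounds on tensor rank of $(n,2,m)$ matrix multiplication with GPT-6. arXiv:2609.14393, 2026.
\end{thebibliography}

\end{document}
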